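\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\conv}{conv}

\title{The Convex Hull of Three Quadratic Inequalities\\ Need Not Be SDP Representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The epigraph of the generalized trust region subproblem is defined by two quadratic inequalities, and under a standard regularity condition its convex hull is second order cone programming (SOCP) representable. We show that one more inequality can rule out every semidefinite programming (SDP) representation. For each $n\ge57$ we find a nonempty open set of problems, each minimizing a fixed quadratic function over two ellipsoids in $\R^n$, for which the convex hull of the epigraph is not the projection of a spectrahedron. Hence no SDP relaxation, even one designed for the given objective and constraints, stays exact when a linear term is added to the objective. There are also three quadratic equations, and three quadratic inequalities, that define compact sets whose convex hulls have no SDP representation. Finally, for any number of constraints, we show that the standard convex relaxation determined by the Hessians is SOCP representable if and only if the cone of convex multipliers is polyhedral.

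\medskip\noindent\textbf{Keywords:} Trust region subproblem $\cdot$ Quadratically constrained quadratic programming $\cdot$ Convex hull $\cdot$ Spectrahedral shadow $\cdot$ Second order cone programming
\end{abstract}

\section{Introduction}

Let $f,g_1,g_2$ be quadratic polynomials on $\R^n$. We call $\dd=(f,g_1,g_2)$ an \emph{instance}, and study the problems
\[
{\rm(P}_c{\rm)}\qquad v(c)=\min\{f(x)+c^Tx\mid g_1(x)\le0,\ g_2(x)\le0\},\qquad c\in\R^n .
\]
For strictly convex $g_1$ and $g_2$ this is the Celis--Dennis--Tapia (CDT) problem \cite{CDT}. Denote its feasible set by $F$, and let
\[
E=\{(x,t)\mid g_1(x)\le0,\ g_2(x)\le0,\ f(x)\le t\}.
\]
Then $v(c)$ is the minimum of $t+c^Tx$ over $\conv E$. A conic description of $\conv E$ is therefore a convex reformulation of all the problems ${\rm(P}_c{\rm)}$ at once. Some part of the data has to vary for the question to have content, since a single optimal value is trivially the value of a linear program. Here only the linear term of the objective varies.

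With one constraint we obtain the generalized trust region subproblem (GTRS), for which the picture is well understood. It has an SDP reformulation \cite{SZ}. Ben-Tal and den Hertog \cite{BH} give an SOCP reformulation when the two Hessians are simultaneously diagonalizable. Jiang, Li and Wu \cite{JLW} use a canonical form of two symmetric matrices to obtain one for every GTRS that is bounded from below, and they propose the case of two quadratic constraints for future research. On the geometric side, Y{\i}ld{\i}ran \cite{Y} describes the convex hull of two strict quadratic inequalities. Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK1} show, under a regularity condition, that two convex quadratic inequalities describe the convex hull of the GTRS epigraph.

For three quadratic inequalities, the known descriptions need additional hypotheses. If a linear combination of the three homogenized quadratics is positive definite, Dey, Mu\~noz and Serrano \cite{DMS} describe the convex hull by aggregated inequalities, and Blekherman, Dey and Sun \cite{BDS} show that finitely many suffice. Blekherman and Dunbar \cite{BD} treat three quadrics that have a smooth spectral curve and no common real zero. These hypotheses fail for $E$ as soon as the boundaries of the two ellipsoids meet. The CDT problem can be solved to any accuracy in polynomial time \cite{Bi}, and increasingly strong SDP relaxations have been built for it \cite{BA1,An,BA2}. A hidden convex reformulation is still recorded as unknown in \cite{CD}. In a different line of work, Scheiderer \cite{Sch} proves that some convex semialgebraic sets have no SDP representation, and Bodirsky, Kummer and Thom \cite{BKT} prove this for the copositive cones of order at least five.

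We prove that $\conv E$ need not be SDP representable, and that this happens on a nonempty \emph{open} set of CDT instances in every dimension $n\ge57$ (Theorem~\ref{main}). Two features of the result deserve emphasis. First, it concerns the convex hull in the original variables $(x,t)$. An exact relaxation in the lifted variables $(x,xx^T)$ would have to serve all quadratic objectives. We exclude even relaxations that depend in an arbitrary way on one given $f$. Second, the failure survives small perturbations of all the data. Thus no condition that holds generically, such as linear independence of the active gradients, can guarantee a representation.

The proof has two parts. We find a family of nonnegative polynomials in two variables that cannot arise from any SDP representable set, even as a limit. We then show that two quadratic constraints suffice to produce this family as a limit of valid inequalities near a degenerate minimizer. The first part builds on Scheiderer's idea of zooming in at a generic point \cite{Sch}, and on the role of fractional powers in \cite{BKT}. The second part uses the idea of a versal unfolding from singularity theory \cite{AGV}, in a form that needs only the implicit function theorem.

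Section~2 proves the main theorem. Section~3 treats equality constrained and compact variants, and determines when the standard relaxation is SOCP representable. Section~4 concludes.

\medskip\noindent\textbf{Notations:} $\mathbb S^k_+$ is the cone of positive semidefinite $k\times k$ matrices, with the trace inner product. A set is \emph{SDP representable} if it has the form
\begin{equation}\label{lift}
R=\{p\mid \exists w:\ M_i(p,w)\succeq0,\ i=1,\dots,\nu\},
\end{equation}
where the $M_i$ are affine maps into the symmetric matrices of some order $k$. An SOCP representable set has such a description with $k=2$. The space of instances and all finite-dimensional spaces of polynomials carry the Euclidean norm of the coefficients. We write $\mathcal O$ for the ring of convergent real power series in two variables $(s,\xi)$. A \emph{unit} of $\mathcal O$ is a series with nonzero constant term.

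\section{Nonexistence of an SDP reformulation}

We first translate SDP representability into a property that passes to limits, and find a function that lacks this property. We then construct one instance and analyze all instances near it.

\subsection{Factorizations and their limits}

\begin{dfn}
Let $X$ and $Y$ be sets. A \emph{$(k,\nu)$-factorization} of a function $S:X\times Y\to\R_+$ is an identity
\[
S(x,y)=\sum_{i=1}^{\nu}\langle P_i(x),Q_i(y)\rangle
\]
with arbitrary maps $P_i:X\to\mathbb S^k_+$ and $Q_i:Y\to\mathbb S^k_+$.
\end{dfn}

The next two lemmas are versions of known results; see \cite{GPT} for the first and \cite{FGPRT} for the second.

\begin{lem}\label{fact}
Let $R\neq\emptyset$ be given by \eqref{lift}, and let $Y$ be the set of affine functions that are nonnegative on $R$. Then $(p,\ell)\mapsto\ell(p)$ has a $(k,\nu+1)$-factorization on $R\times Y$.
\end{lem}
\begin{proof}
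Let $Z$ be the set of all $(p,w)$ that satisfy the matrix inequalities. Choose $z_0$ in its relative interior, and let $V_i$ be the range of $M_i(z_0)$. The range of $M_i(z)$ lies in $V_i$ for every $z\in Z$, and hence for every $z$ in the affine hull of $Z$. Within this affine hull, $Z$ is therefore defined by the strictly feasible system $M_i|_{V_i}\succeq0$. By conic duality, each $\ell\in Y$ satisfies $\ell(p)=\sum_i\langle M_i(p,w),Q_i\rangle+\beta$ on $Z$, for some $Q_i\succeq0$ and $\beta\ge0$. It remains to fix one $w$ for each $p\in R$.
\end{proof}

\begin{lem}\label{limit}
Suppose that $S_j\to S$ pointwise on $X\times Y$, and that every $S_j$ has a $(k,\nu)$-factorization. Then so does $S$.
\end{lem}
\begin{proof}
Write each matrix in $\mathbb S^k_+$ as a sum of $k$ matrices of the form $pp^T$. This shows that a $(k,\nu)$-factorization exists if and only if
\[
S(x,y)=\sum_{i=1}^{\nu}\sum_{a,b=1}^kT_i\big((x,a),(y,b)\big)^2
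\]
for some possibly infinite matrices $T_i$ of rank at most $k$. Choose such matrices for each $S_j$. Every entry is bounded as $j$ varies, so Tychonoff's theorem gives a cluster point in the topology of pointwise convergence. It satisfies the identity for $S$, and all its minors of order $k+1$ vanish.
\end{proof}

\subsection{A family of polynomials without a factorization}

For $a\in\R$ and $\epsilon>0$, let
\[
h(\sigma,\rho)=(\sigma^2-1)^2(1+\sigma^2-\rho),\qquad
h_{a,\epsilon}(\sigma,\rho)=\epsilon^{12}\,h\Big(\frac{\sigma-a}{\epsilon^2},\frac{\rho}{\epsilon^3}\Big).
\]
If $\rho\le1+\sigma^2$, then $h\ge0$. Otherwise $\rho>\max\{1,|\sigma^2-1|\}$, and $h\ge-\rho^3\ge-\rho^4$. Consequently
\begin{equation}\label{nonneg}
\rho^4+h_{a,\epsilon}(\sigma,\rho)\ge0\qquad\text{on }\R^2 .
\end{equation}
The next proof is a Newton polytope argument in the style of \cite{Re}.

\begin{lem}\label{notsos}
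Let $\kappa\ge1$, and let $d$ be a positive integer. On the half-plane $\rho>0$, the polynomial $\kappa\rho^4+h$ is not a sum of squares of elements of $\R[\sigma,\rho^{1/d}]$.
\end{lem}
\begin{proof}
Suppose that $\kappa\rho^4+h=\sum_i\psi_i^2$, where $\psi_i=\sum_{\alpha\ge0}\psi_{i\alpha}(\sigma)\rho^\alpha$. Give $\sigma$ weight $2$ and $\rho$ weight $3$. The left side has weighted degree $12$, and leading forms of squares cannot cancel. Hence only exponents $\alpha\le2$ occur, and $\deg\psi_{i\alpha}\le3-3\alpha/2$.

At $\sigma=\pm1$ the left side equals $\kappa\rho^4$. Letting $\rho\to0$ shows that $\psi_{i\alpha}(\pm1)=0$ for all $\alpha<2$. For $2/3<\alpha<2$ the polynomial $\psi_{i\alpha}$ has degree less than two, so it is zero. Thus $\psi_i=\chi_i+c_i\rho^2$, where $c_i\in\R$ and $\chi_i$ involves only exponents $\alpha\le2/3$. Comparing the terms in which $\rho$ has exponent less than $2$ gives $h=\sum_i\chi_i^2$. This is impossible, because $h(0,2)=-1$.
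\end{proof}

We use two standard facts about semialgebraic functions.
\begin{enumerate}
\item[(a)] A semialgebraic family of nonempty sets has a semialgebraic selection \cite[Chapter~6]{vdD}.
\item[(b)] Consider finitely many semialgebraic functions on the half-plane $\rho>0$ that are bounded on bounded sets. Then there are $a\in\R$ and a positive integer $d$ such that, near $(a,0)$, each of them is a convergent power series in $\sigma-a$ and $\rho^{1/d}$. This is Puiseux's theorem with a parameter \cite{Pa}.
\end{enumerate}

\begin{lem}\label{obstruction}
Let $\kappa\ge1$ and $X=Y=\R\times(0,\infty)$. The function
\[
S\big((\sigma,\rho),(a,\epsilon)\big)=\kappa\rho^4+h_{a,\epsilon}(\sigma,\rho)
\]
has no $(k,\nu)$-factorization, for any $k$ and $\nu$.
\end{lem}
\begin{proof}
Suppose that it has one. By forming block diagonal matrices we may assume that $\nu=1$. Write $p_y=S(\cdot,y)=\langle P(\cdot),Q(y)\rangle$.

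The pairs $(Q(y),p_y)$ span a finite-dimensional space. Hence the conditions $\langle P,Q(y)\rangle=p_y(\sigma,\rho)$, $y\in Y$, on a matrix $P$ follow from a fixed finite number of them. By (a) we may take $P(\sigma,\rho)$ to be semialgebraic. Now $p_y$ is the sum of the squares of the entries of $Q(y)^{1/2}P^{1/2}$. These entries, over all $y$, span a finite-dimensional space $U$ of semialgebraic functions. Each entry is bounded in absolute value by some $\sqrt{p_y}$, so (b) applies to $U$. Fix the resulting $a$ and $d$.

Give $\sigma-a$ weight $2$ and $\rho$ weight $3$. Choose a basis $\psi_1,\dots,\psi_m$ of the germs of $U$ at $(a,0)$ that is adapted to the filtration by weighted order. The forms of lowest weight of the $\psi_i$ are then linearly independent. If $w_i$ is the order of $\psi_i$, the functions
\[
\gamma_i^\epsilon(\sigma,\rho)=\epsilon^{-w_i}\psi_i(a+\epsilon^2\sigma,\epsilon^3\rho)
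\]
converge pointwise, as $\epsilon\to0$, to linearly independent elements $\gamma_i$ of $\R[\sigma,\rho^{1/d}]$.

Since $p_{(a,\epsilon)}$ is a sum of squares from $U$, there are matrices $G_\epsilon\succeq0$ such that
\[
\kappa\rho^4+h(\sigma,\rho)=\epsilon^{-12}p_{(a,\epsilon)}(a+\epsilon^2\sigma,\epsilon^3\rho)
=\gamma^\epsilon(\sigma,\rho)^TG_\epsilon\,\gamma^\epsilon(\sigma,\rho).
\]
This holds at each point of $X$ once $\epsilon$ is small. Evaluate it at $m$ points at which the vectors $\gamma(\sigma,\rho)$ form a basis of $\R^m$. As $G_\epsilon\succeq0$, it follows that $G_\epsilon$ stays bounded. A limit point $G\succeq0$ satisfies $\kappa\rho^4+h=\gamma^TG\gamma$, contrary to Lemma~\ref{notsos}.
\end{proof}

\subsection{The base instance}

Fix $n\ge57$, and name the coordinates of $\R^n$ as follows:
\[
x=(z_1,\dots,z_{18};\ y_0,\dots,y_{n-39};\ r_0,\dots,r_{18};\ u),\qquad s=z_1,\quad \xi=y_0 .
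\]
Let $J$ be the nilpotent matrix that shifts each block to the left,
\[
Jx=(z_2,\dots,z_{18},0;\ y_1,\dots,y_{n-39},0;\ r_1,\dots,r_{18},0;\ 0),
\]
and put $e(x)=Jx-sx$. With the linear forms
\[
b_1=z_2+z_4+\dots+z_{18}+r_0,\qquad b_2=z_3+z_5+\dots+z_{17}+u,
\]
define three quadratic polynomials by
\[
A=\|Jx\|^2+r_0^2-sb_2,\qquad B=2x^TJx-sb_1-b_2,\qquad C=\|x\|^2-b_1 .
\]
Expanding $\|Jx-sx\|^2$ gives the identity
\begin{equation}\label{key}
\|e\|^2+r_0^2=A-sB+s^2C .
\end{equation}
So where $B=C=0$, the quadratic $A$ agrees with a quartic. This quartic is small only if each of the three long blocks of $x$ is close to a geometric progression with ratio $s$. The \emph{base instance} $\dd_0$ is
\[
f=A-5C,\qquad g_1=4C+B,\qquad g_2=4C-B .
\]

\begin{lem}\label{base}
For $\dd_0$, the constraints are strictly convex and satisfy Slater's condition. There is $\mu>0$ such that $f\ge2\mu\xi^4$ on $F$, and the origin is the only zero of $f$ on $F$.
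\end{lem}
\begin{proof}
The form $b_1$ has ten terms and does not involve $s$. The quadratic part of $B$ is therefore at most $(2+\sqrt{10}/2)\|x\|^2$ in absolute value, and $2+\sqrt{10}/2<4$. This gives strict convexity. The point with $r_0=1/2$ and all other coordinates zero has $B=0$ and $C<0$, so it is strictly feasible.

On $F$ we have $|B|\le-4C$. By \eqref{key},
\begin{equation}\label{lower}
f\ \ge\ \|e\|^2+r_0^2+(s^2-4|s|+5)|C|\ \ge\ \|e\|^2+r_0^2+|C| .
\end{equation}
Each $z_{j+1}-sz_j$ is an entry of $e$, so $z_j=s^j+O(\|e\|)$ on the compact set $F$. Thus $C\le0$ yields
\[
\xi^2\le r_0+\sum_{j=1}^9(z_{2j}-z_j^2)=r_0+O(\|e\|).
\]
Together with \eqref{lower}, this gives $\mu$.

If $x\in F$ and $f(x)=0$, then $Jx=sx$, $r_0=0$ and $B=C=0$. As $J$ is nilpotent, $s=0$ and $Jx=0$. Only $\xi$ and $u$ can now be nonzero, and $0=C=\xi^2+u^2$.
\end{proof}

We next reduce the problem near the origin to two variables. Let $\eta$ consist of all coordinates other than $s,\xi,r_0,u$, so that $\|\eta\|=\|Jx\|$. Let
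\[
\mathcal L={\rm span}\{1,\ z_1,\dots,z_{18},\ y_0,\dots,y_{18},\ r_0,\dots,r_{18}\}.
\]
Consider an instance $\dd=(f,g_1,g_2)$ near $\dd_0$ and an affine function $l\in\mathcal L$ near $0$. The neighborhoods below are chosen independently of $(\dd,l)$.

At the origin, the Jacobian of $(C,B)$ with respect to $(r_0,u)$ is $-I$. Hence $(s,\xi,\eta,g_1,g_2)$ are analytic coordinates near the origin, and we work in a small box in these coordinates. For $(\dd_0,0)$ we have $\partial f/\partial g_i=-5/8$ at the origin. So $f+l$ is decreasing in $g_1$ and $g_2$ throughout the box.

Let $M=\{x\mid g_1(x)=g_2(x)=0\}$. For $(\dd_0,0)$, the restriction of $f$ to $M\cap\{s=\xi=0\}$ is $\|\eta\|^2+r_0^2$. Hence $(f+l)|_M$ has a positive definite Hessian in $\eta$ throughout the box. By the implicit function theorem, for small $(s,\xi)$ it has a unique minimizer in $\eta$, at which its $\eta$-gradient vanishes. Denote the corresponding point of $M$ by $\hat x(s,\xi;\dd,l)$, and put
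\[
\Phi(s,\xi;\dd,l)=(f+l)\big(\hat x(s,\xi;\dd,l)\big).
\]
Both $\hat x$ and $\Phi$ are analytic in all their arguments. By construction,
\begin{equation}\label{reduce}
(f+l)(x)\ge\Phi\big(s(x),\xi(x);\dd,l\big)\qquad\text{for all $x\in F$ near the origin.}
\end{equation}
We write $\hat x_0$ and $\Phi_0$ for these functions at $(\dd_0,0)$.

\begin{lem}\label{jets}
\begin{enumerate}
\item $\Phi_0=\xi^4G_0+s^{19}H_0$ for some $G_0,H_0\in\mathcal O$ with $G_0(0,0)>0$.
\item The map $l\mapsto l(\hat x_0)$ is a linear isomorphism from $\mathcal L$ onto $\mathcal O/(\xi^3,s^{19})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fa$ be the ideal $(\xi^2,s^{19})$. We use the following observation. Suppose that an analytic system $\Theta(X,s,\xi)=0$ has an invertible Jacobian in $X$ at the origin, and let $\hat X(s,\xi)$ be its solution through the origin. If $X^\circ(s,\xi)$ is analytic, vanishes at the origin and solves the system modulo $\fa$, then $\hat X\equiv X^\circ$ modulo $\fa$. Indeed, $\Theta(X^\circ,s,\xi)$ equals an invertible matrix over $\mathcal O$ times $X^\circ-\hat X$.

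Define $x^\circ$ by $z_j=s^j$, $y_j=s^j\xi$, $r_j=0$ and $u=0$. Modulo $\fa$ we have $e(x^\circ)\equiv0$ and
\[
C(x^\circ)\equiv\sum_{j=1}^{18}s^{2j}-\sum_{j=1}^{9}s^{2j}\equiv0,\qquad
B(x^\circ)\equiv2\sum_{j=1}^{17}s^{2j+1}-\sum_{j=1}^{9}s^{2j+1}-\sum_{j=1}^{8}s^{2j+1}\equiv0 .
\]
By the observation, the point of $M$ with the same $(s,\xi,\eta)$ as $x^\circ$ is congruent to $x^\circ$. At this point $r_0$ and the entries of $e$ lie in $\fa$. Since $f|_M=\|e\|^2+r_0^2$, so do the entries of the $\eta$-gradient of $f|_M$. A second application of the observation gives
\begin{equation}\label{cong}
\hat x_0\equiv x^\circ\pmod{\fa}.
\end{equation}
It follows that $\Phi_0\in\fa^2\subseteq(\xi^4,s^{19})$. Lemma~\ref{base} gives $G_0(0,0)\ge2\mu$, which proves item 1.

From now on all coordinates are evaluated at $\hat x_0$. By \eqref{cong}, the functions $1,z_1,\dots,z_{18},y_0,\dots,y_{18}$ form a basis of $\mathcal O/\fa$, and every $r_j$ lies in $\fa$. For item 2 it therefore suffices to show that
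\begin{equation}\label{rj}
r_j\equiv\xi^2s^j\cdot(\text{a unit})\pmod{(\xi^3,s^{19})},\qquad j=0,\dots,18 .
\end{equation}

For fixed $(s,\xi)$, the point $\hat x_0$ is a local minimizer of $A$ subject to $B=C=0$. So there are multipliers $\beta,\gamma\in\mathcal O$ for which $A-\beta B+\gamma C$ is stationary in every variable other than $s$ and $\xi$. With $r_{19}=0$, the equations for $u$, $r_0$ and $r_j$ read
\begin{align}
\beta&=s-2\gamma u,\label{k1}\\
\gamma(1-2r_0)&=2r_0+\beta(s-2r_1),\label{k2}\\
(1+\gamma)r_j&=\beta(r_{j-1}+r_{j+1}),\qquad j=1,\dots,18.\label{k3}
\end{align}
By \eqref{k1} and \eqref{k2}, we have $\beta\equiv s$ modulo $\fa$ and $\gamma(0,0)=0$. Solving \eqref{k3} downward from $j=18$ shows that $r_j$ is a unit times $\beta r_{j-1}$. Hence $r_j$ is a unit times $\beta^jr_0$.

It remains to check that the coefficient $\omega$ of $\xi^2$ in $r_0(0,\xi)$ is nonzero. Set $s=0$. Then $\beta,r_0,r_1,y_1$ are $O(\xi^2)$, and \eqref{k2} gives $\gamma=2\omega\xi^2+O(\xi^3)$. By stationarity, $\partial_\xi\Phi_0$ equals the partial derivative of the Lagrangian in $y_0$. Therefore
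\[
\partial_\xi\Phi_0(0,\xi)=2\gamma\xi-2\beta y_1=4\omega\xi^3+O(\xi^4).
\]
So $\omega=G_0(0,0)>0$, and \eqref{rj} follows.
\end{proof}

\subsection{Perturbations of the base instance}

Lemma~\ref{jets} allows us to prescribe the low order terms of $\Phi$ for every nearby instance, by changing only the affine function $l$ and shifting $\xi$. Let
\[
\mathcal P={\rm span}\{s^i\xi^j\mid 0\le i\le18,\ 0\le j\le3\}.
\]

\begin{lem}\label{unfold}
For $\dd$ near $\dd_0$ and $q\in\mathcal P$ near $0$, there are $l_q\in\mathcal L$ and a polynomial $\varphi_q(s)$ of degree at most $18$ such that
\begin{equation}\label{normal}
\Psi_q(s,\xi):=\Phi\big(s,\xi+\varphi_q(s);\dd,l_q\big)=q(s,\xi)+\xi^4G+s^{19}H .
\end{equation}
Here $l_q$ and $\varphi_q$ are analytic in $(\dd,q)$ and vanish at $(\dd_0,0)$, while $G$ and $H$ are analytic in $(s,\xi,\dd,q)$.
\end{lem}
\begin{proof}
Let $\pi:\mathcal O\to\mathcal P$ be reduction modulo $(\xi^4,s^{19})$, and let
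\[
T(\dd,l,\varphi)=\pi\big[\Phi(s,\xi+\varphi(s);\dd,l)\big].
\]
Lemma~\ref{jets} gives $T(\dd_0,0,0)=0$. Since $\hat x$ is stationary in $\eta$, the derivative of $T$ in $(l,\varphi)$ at this point is
\[
(l,\varphi)\longmapsto\pi\big[l(\hat x_0)+\varphi\,\partial_\xi\Phi_0\big]
=\pi\big[l(\hat x_0)+4\xi^3G_0(s,0)\varphi(s)\big].
\]
By Lemma~\ref{jets}, any prescribed terms of degree at most two in $\xi$ are matched by a unique $l$. The terms of degree three are then matched by a unique $\varphi$. So the derivative is bijective, and the implicit function theorem solves $T=q$. Taylor expansion, first in $\xi$ and then in $s$, gives $G$ and $H$.
\end{proof}

\begin{lem}\label{valid}
For every sufficiently small $\theta>0$ the following holds. Let $\|\dd-\dd_0\|<\theta$, and let $q=\theta s^{18}+q_1$, where $q_1\in\mathcal P$, $\|q_1\|\le\theta$, and $\mu\xi^4+q_1\ge0$ on $\R^2$. Then $f+l_q\ge0$ on the whole feasible set $F$ of $\dd$, and $G(0,0,\dd,q)\ge\mu$.
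\end{lem}
\begin{proof}
Work on a fixed neighborhood of $(s,\xi)=(0,0)$. There $G$ and $H$ differ from their values at $(\dd_0,0)$ by at most $K\theta$, where $K$ does not depend on $\theta$. Since $\Phi_0\ge2\mu\xi^4$, we get $G(0,0,\dd,q)\ge2\mu-K\theta$ and
\[
\Psi_q\ \ge\ 2\mu\xi^4+\theta s^{18}+q_1-K\theta\big(\xi^4+|s|^{19}\big).
\]
If $\theta\le\mu/K$, then $G(0,0,\dd,q)\ge\mu$, and $\Psi_q\ge\mu\xi^4+q_1\ge0$ for $|s|\le1/K$. Now use \eqref{reduce} and $\|\varphi_q\|=O(\theta)$. For small $\theta$ they give $f+l_q\ge0$ on $F\cap\Omega$, where $\Omega$ is an open neighborhood of the origin that does not depend on $\theta$.

For $\dd_0$, the objective is positive on the compact set $F\setminus\Omega$ by Lemma~\ref{base}. The feasible sets of nearby instances are uniformly bounded, by strict convexity, and $\|l_q\|=O(\theta)$. By compactness, $f+l_q>0$ on $F\setminus\Omega$ once $\theta$ is small.
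\end{proof}

We can now prove the main result. For an instance $\dd$, let
\[
W=\{(x,f(x))\mid g_1(x)=g_2(x)=0\}\subseteq E .
\]

\begin{thm}\label{main}
For every $n\ge57$ there is a nonempty open set $\mathcal U$ of instances with the following properties. Each $\dd\in\mathcal U$ has strictly convex constraints that satisfy Slater's condition. Moreover, there is $c^*\in\R^n$, depending on $\dd$, such that for every SDP representable set $R\supseteq W$, every neighborhood of $c^*$ contains a vector $c$ with
\[
\inf\{t+c^Tx\mid(x,t)\in R\}<v(c).
\]
In particular, $\conv E$ is not SDP representable.
\end{thm}
\begin{proof}
Fix $\theta$ as in Lemma~\ref{valid}, so small that strict convexity and Slater's condition hold on $\mathcal U=\{\dd\mid\|\dd-\dd_0\|<\theta\}$. Fix $\dd\in\mathcal U$. Put $q_0=\theta s^{18}$, and let $c^*$ be the gradient of $l_{q_0}$.

Suppose that some $R\supseteq W$ of the form \eqref{lift} satisfies $t+c^Tx\ge v(c)$ on $R$ for all $c$ near $c^*$. We derive a factorization of the function in Lemma~\ref{obstruction}. In what follows $\tau\downarrow0$, and implied constants may depend on the fixed values of $a,\epsilon,\sigma,\rho$.

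\emph{The inequalities.} Given $(a,\epsilon)$, let $q=q_0+q_1$, where
\[
q_1(s,\xi)=\mu\,\tau^{52}\,h_{a,\epsilon}\big(s/\tau^{3},\ \xi/\tau^{13}\big).
\]
The polynomial $h_{a,\epsilon}$ is a sextic in $\sigma$ plus $\rho$ times a quartic in $\sigma$. Thus $q_1\in\mathcal P$, and
\begin{equation}\label{size}
\|q_1\|=O\big(\tau^{52-18}+\tau^{52-12-13}\big)=O(\tau^{27}).
\end{equation}
By \eqref{nonneg}, $\mu\xi^4+q_1\ge0$ on $\R^2$. So for small $\tau$, Lemma~\ref{valid} gives $f+l_q\ge0$ on $F$. The gradient of $l_q$ tends to $c^*$, and hence $t+l_q(x)\ge0$ on $R$ for small $\tau$.

\emph{The points.} Given $(\sigma,\rho)$, put $s=\tau^3\sigma$ and $\xi=\tau^{13}\rho$, and let
\[
x_\tau=\hat x\big(s,\xi+\varphi_{q_0}(s);\dd,l_{q_0}\big).
\]
This point does not depend on $(a,\epsilon)$, and $(x_\tau,f(x_\tau))\in W\subseteq R$.

\emph{The limit.} Define $\xi'$ by $\xi'+\varphi_q(s)=\xi+\varphi_{q_0}(s)$. By \eqref{size}, both $\xi'-\xi$ and $l_q-l_{q_0}$ are $O(\tau^{27})$. The points $x_\tau$ and $\hat x(s,\xi'+\varphi_q(s);\dd,l_q)$ lie on $M$ and agree in the first two local coordinates. Their $\eta$-coordinates differ by $O(\tau^{27})$. At the second point the $\eta$-gradient of $(f+l_q)|_M$ vanishes, so
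\[
(f+l_q)(x_\tau)=\Psi_q(s,\xi')+O(\tau^{54}).
\]
Now insert \eqref{normal}. We have $s^{18}=O(\tau^{54})$ and $\xi'/\tau^{13}\to\rho$. Therefore
\begin{equation}\label{conv}
\frac{(f+l_q)(x_\tau)}{\mu\,\tau^{52}}\ \longrightarrow\ \kappa\rho^4+h_{a,\epsilon}(\sigma,\rho),
\qquad \kappa=\frac{G(0,0,\dd,q_0)}{\mu}\ge1 .
\end{equation}

Let $S_\tau((\sigma,\rho),(a,\epsilon))$ be the left side of \eqref{conv}. Set it to zero in each row $(\sigma,\rho)$ for which $x_\tau$ is not yet defined. Set it to zero in each column $(a,\epsilon)$ for which $t+l_q$ is not yet defined and nonnegative on $R$. This does not change the pointwise limit. By Lemma~\ref{fact}, every $S_\tau$ has a $(k,\nu+1)$-factorization. By Lemma~\ref{limit} so does the limit, which contradicts Lemma~\ref{obstruction}.

The last assertion follows by taking $R=\conv E$.
\end{proof}

\begin{rem}
The set $R$ may have any finite size, any number of auxiliary variables and arbitrary real coefficients, all depending on $f,g_1,g_2$. No assumption from complexity theory is used. The theorem extends to any larger number of constraints: add balls that contain all the feasible sets in their interior.
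\end{rem}

\section{Extension to variants and a criterion for SOCP representability}

\subsection{General reformulations, equality constraints and compact sets}

Theorem~\ref{main} also excludes reformulations that are not presented as relaxations, and it applies to bounded sets.

\begin{cor}
Let $\dd\in\mathcal U$.
\begin{enumerate}
\item There is no SDP representable set $Z$, with affine functions $\ell_0,\dots,\ell_n$, such that
\[
v(c)=\inf\Big\{\ell_0(w)+\sum_{i=1}^nc_i\ell_i(w)\ \Big|\ w\in Z\Big\}\qquad\text{for all }c\in\R^n .
\]
\item The compact set $W\subset\R^{n+1}$ is defined by three quadratic equations, and its convex hull is not SDP representable.
\item Three quadratic inequalities define a compact subset of $\R^{n+1}$ whose convex hull is not SDP representable.
\end{enumerate}
\end{cor}
\begin{proof}
For item 1, let $R$ be the closure of $\{(\ell_1(w),\dots,\ell_n(w),t)\mid w\in Z,\ t\ge\ell_0(w)\}$. Closures of SDP representable sets are SDP representable \cite{GN}. The set $R$ is the epigraph of a closed proper convex function, and the infimum of $t+c^Tx$ over $R$ is $v(c)$ for every $c$. Hence $R=\{(x,t)\mid t+c^Tx\ge v(c)\ \forall c\}\supseteq W$, contrary to Theorem~\ref{main}.

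For item 2, apply Theorem~\ref{main} to $R=\conv W$.

For item 3, add a constant to $f$ so that $f\ge0$ on $F$. Let $\tilde f,\tilde g_1,\tilde g_2$ be the quadratic forms in $(x,x_0)$ that homogenize $f,g_1,g_2$, and put
\[
D=\{(x,x_0)\mid \tilde g_1\le0,\ \tilde g_2\le0,\ \tilde f\le x_0(1-x_0)\}.
\]
If $x_0=0$, strict convexity forces $x=0$. Otherwise $x/x_0\in F$ and $0\le f(x/x_0)\le(1-x_0)/x_0$, so $0<x_0\le1$. Thus $D$ is compact, and it consists of the origin and the image of $E$ under $(x,t)\mapsto(x,1)/(1+t)$.

Suppose that $\conv D$ is SDP representable. Multiplying its matrix inequalities by $1+t$, and rescaling the auxiliary variables, shows that
\[
R=\{(x,t)\mid t\ge0,\ (x,1)/(1+t)\in\conv D\}\supseteq E
\]
is SDP representable. The inequality $1-x_0+c^Tx\ge v(c)x_0$ holds on $D$, and hence on $\conv D$. So $t+c^Tx\ge v(c)$ on $R$ for all $c$, again contrary to Theorem~\ref{main}.
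\end{proof}

\subsection{When the standard relaxation is an SOCP}

Since exact reformulations need not exist, one may ask for less, namely that the SDP relaxation can be replaced by an SOCP. Let $A_0,\dots,A_m$ be the matrices of the quadratic parts of the objective and of $m$ constraints. Write $A(\lambda)=\sum_i\lambda_iA_i$, and define
\[
\Gamma=\{\lambda\in\R^{m+1}_+\mid A(\lambda)\succeq0\},\qquad
\mathcal K=\{(x,u)\mid x^TA(\lambda)x\le\lambda^Tu\ \ \forall\lambda\in\Gamma\}.
\]
An affine function that is nonnegative on $\{(x,u)\mid x^TA_ix\le u_i\ \forall i\}$ has its $u$-gradient in $\Gamma$. It follows that $\mathcal K$ is the closed convex hull of this set. Replacing each $x^TA_ix$ by $u_i$ and imposing $(x,u)\in\mathcal K$ is the standard convex relaxation, and it serves all choices of the linear and constant terms. That polyhedrality of the multiplier set suffices for an SOCP representation is observed in \cite{WK2}. We prove the converse.

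\begin{thm}\label{socp}
The set $\mathcal K$ is SOCP representable if and only if $\Gamma$ is polyhedral.
\end{thm}
\begin{proof}
If $\Gamma$ is polyhedral, its generators give finitely many convex quadratic inequalities that define $\mathcal K$.

Suppose that $\Gamma$ is not polyhedral. Then it has infinitely many faces. A face is determined by the support of $\lambda$ and by $\ker A(\lambda)$ at a relative interior point $\lambda$. So the orthogonal projectors onto $\ker A(\lambda)$, $\lambda\in\Gamma$, form an infinite semialgebraic set. This set contains a smooth semialgebraic arc $\Pi(s)$ with $\Pi'(s)\ne0$. By (a), after shrinking the arc and shifting $s$, there is a continuous curve $\lambda(s)\in\Gamma$, defined near $s=0$, such that $\Pi(s)$ projects onto $\ker A(\lambda(s))$.

Differentiating $\Pi^2=\Pi$ gives $\Pi'=\Pi'\Pi+\Pi\Pi'$ and $\Pi\Pi'\Pi=0$. Hence there is $p\in\ker A(\lambda(0))$ such that $w=\Pi'(0)p$ is nonzero and orthogonal to this kernel. In particular, $\omega=w^TA(\lambda(0))w>0$.

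For $\lambda\in\Gamma$ and $y\in\R^n$, the affine function $\lambda^Tu-2y^TA(\lambda)x+y^TA(\lambda)y$ is nonnegative on $\mathcal K$. At the point with $u_i=x^TA_ix$ it equals $(x-y)^TA(\lambda)(x-y)$. Take
\[
x=\alpha_1p+\tau\alpha_2w,\qquad y=\tau\beta_1w,\qquad\lambda=\lambda(\tau\beta_2).
\]
As $\tau\to0$, we have $x-y-\alpha_1\Pi(\tau\beta_2)p=\tau(\alpha_2-\beta_1-\alpha_1\beta_2)w+o(\tau)$. Therefore
\[
\tau^{-2}(x-y)^TA(\lambda)(x-y)\longrightarrow\omega\,(\alpha_2-\beta_1-\alpha_1\beta_2)^2 .
\]
If $\mathcal K$ were SOCP representable, Lemmas~\ref{fact} and~\ref{limit} would give a $(2,\nu)$-factorization of this limit for some $\nu$. Up to a constant, the limit is $(a^Tb)^2$ with $a=(\alpha_2,1,\alpha_1)$ and $b=(1,-\beta_1,-\beta_2)$. Multiples of such vectors are dense in $\R^3$. Rescaling rows and columns and applying Lemma~\ref{limit} again, we obtain a $(2,\nu)$-factorization of $(a^Tb)^2$ on $\R^3\times\R^3$. Fawzi \cite{Fa} proves that no such factorization exists.
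\end{proof}

\begin{rem}
The cone $\Gamma$ is polyhedral when the $A_i$ are simultaneously diagonalizable, as in \cite{BH}. It is always polyhedral when $m=1$, as in \cite{JLW}, because it is then a closed convex cone in the plane.

Now suppose that $A(\lambda)\succ0$ for some $\lambda\ge0$, and that some $A_i$ is not positive semidefinite. If $\Gamma$ is polyhedral, it has a facet that meets the open orthant, and the matrices $A(\lambda)$ on this facet share a null vector $p\neq0$. Then $A_0p,\dots,A_mp$ are all parallel. For $m,n\ge2$, generic matrices admit no such $p$.
\end{rem}

\section{Conclusions}

The conic reformulations of the GTRS do not extend to two quadratic constraints. On an open set of CDT instances the convex hull of the epigraph has no SDP representation, although the objective is fixed up to its linear term and the problem is solvable in polynomial time. The standard relaxation remains available, and it is SOCP representable exactly when the cone of convex multipliers is polyhedral.

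We have not tried to minimize the dimension $57$, and the smallest dimension in which Theorem~\ref{main} holds is not known to us. Our construction also leaves open the other problem proposed in \cite{JLW}, the GTRS with additional linear inequalities. The convex hull of one quadratic constraint over a polytope is SOCP representable \cite{SD}. It remains to decide whether the same is true for two.

\end{document}
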